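# A short proof that interchange graphs are maximally Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baggett and Yan proved that the interchange graph of any nonempty class of $(0,1)$-matrices with prescribed row and column sums is Hamilton-laceable if it is bipartite and Hamilton-connected otherwise. We give a short elementary proof. It is one induction, in which the class is split along any row where the two prescribed endpoints differ. It uses no Cartesian factorization, disjoint path covers, matroid theory or check of small classes. The only outside theorem is that a regular bipartite graph of positive degree has a perfect matching.

*Keywords:* interchange graph, $(0,1)$-matrix, Hamilton-connected, Hamilton-laceable, Gray code.

## 1. Introduction

Write $\mathcal A(R,S)$ for the **class** of $(0,1)$-matrices with row sums $R=(r_1,\dots,r_m)$ and column sums $S=(s_1,\dots,s_n)$. An **interchange** turns one of the submatrices $\left[\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right]$, $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ into the other. Joining two matrices of the class whenever they are one interchange apart gives the **interchange graph** $G(R,S)$. Ryser [13] showed that this graph is connected, and Brualdi [4, Problem 3.7] raised the next question.

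> **Problem (Brualdi, 1980).** Is $G(R,S)$ always Hamiltonian?

Li and Zhang [10] answered it when one margin consists of ones, and Arikati and Peled [1] related it to realization graphs of degree sequences. It is Problem P60 in Mütze's survey [11]. In 2026, Hladík and Fink [8] obtained a Hamilton path from any prescribed starting matrix, and Baggett and Yan [3] solved the problem in the stronger form stated below. Baggett [2] then extended that form to all degree sequences, using several results of [3].

A graph is **Hamilton-connected** if any two distinct vertices are the ends of a Hamilton path. A connected bipartite graph is **Hamilton-laceable** if this holds for any two vertices of opposite colors. As in [3], **maximally Hamiltonian** means Hamilton-laceable for a bipartite graph and Hamilton-connected for any other graph. A single vertex counts as a path and as a maximally Hamiltonian graph.

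**Theorem 1.1** (Baggett–Yan [3]). *If $\mathcal A(R,S)$ is nonempty, then $G(R,S)$ is maximally Hamiltonian. In particular, it has a Hamilton cycle when it has at least three vertices, and it is $K_2$ when it has two.*

The second sentence follows from the first by closing up a Hamilton path between two adjacent vertices.

The proof in [3] treats bipartite classes, Cartesian products, two-line classes, small classes and large prime classes separately. It relies on the structure theory of invariant positions, on theorems about paired disjoint path covers, and on the Hamilton-connectedness of Johnson graphs and of non-bipartite matroid base graphs. For large prime classes, it groups the matrices into *fibers* according to one line and passes through the fibers one at a time. That line must be chosen so that some fiber is non-bipartite and can correct the parity of the path.

We keep the fiber construction of [3] and show that it handles every class. Give a row the weight $\sum s_j$, summed over the columns in which it has a 1. Two observations remove the other branches and the search for a suitable line.

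1. If the weight of the chosen row varies over the class, parity can be corrected *between* two fibers, even if all fibers are bipartite.
2. If the weight is constant, all fibers are isomorphic. After possibly transposing the class at the outset, they are bipartite only if the whole graph is, and then the parity is already correct.

**Outline.** Section 2 introduces fibers and gives a test for bipartiteness. Section 3 describes the edges between fibers and finds an order in which to visit the fibers. Section 4 proves Theorem 1.1. Ideas taken from earlier work are credited where they appear. The one result used without proof is König's theorem [9]: *every regular bipartite graph of positive degree has a perfect matching.*

## 2. Preliminaries

Let $G=G(R,S)$. For an ordered pair of columns $i,j$, a row has **type $10$** if its entries in these columns are $1,0$, and **type $01$** if they are $0,1$. Every matrix of the class satisfies

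$$
\#\{\text{rows of type }01\}-\#\{\text{rows of type }10\}=s_j-s_i. \tag{1}
$$

### 2.1 Fibers and the quotient

Fix a row $L$. The **pattern** of a matrix is the set of columns in which its row $L$ has a 1. We call a set a pattern only if it arises in this way from a matrix of the class. All patterns have size $r_L$.

The **fiber** $F_p$ is the subgraph of $G$ induced by the matrices with pattern $p$. An interchange within a fiber does not involve $L$, so deleting row $L$ identifies $F_p$ with the interchange graph of another class.

For $i\in p$ and $j\notin p$, put $p-i+j=(p\setminus\{i\})\cup\{j\}$. The **quotient** $Q$ is the graph on the patterns in which $p$ is adjacent to each pattern of the form $p-i+j$. The **weight** of $p$ is $\sigma(p)=\sum_{j\in p}s_j$.

### 2.2 Bipartiteness

Following [3], call two columns of a matrix a **wide pair** if both types $10$ and $01$ occur in them and at least three rows have one of these types. Wide pairs of rows are defined by transposition.

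The next lemma is a form of Brualdi's result that triangle-free interchange graphs are bipartite [5, Theorem 6.3.4]. We prove it directly by counting inversions, a statistic used in work on the Bruhat order of $\mathcal A(R,S)$ [6, 7].

**Lemma 2.1 (wide pairs).** *If some matrix of the class has a wide pair of columns, then $G$ contains a triangle. If no matrix has a wide pair of columns or of rows, then $G$ is bipartite.*

*Proof.* In a wide pair of columns, choose two rows of one type and one row of the other. Move the minority type to each of these three rows in turn, giving the other two rows the majority type. The three resulting matrices are pairwise adjacent.

Now suppose there are no wide pairs. An **inversion** of a matrix is a pair of 1s, one strictly above and strictly to the right of the other. We show that every interchange changes the parity of the number of inversions.

Consider an interchange that moves 1s from $(g,i),(h,j)$ to $(g,j),(h,i)$, where $g<h$ and $i<j$. The two moved 1s become an inversion. For any other 1, in position $(u,v)$, the number of inversions it forms with the moved 1s increases by

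$$
[\,g\le u<h\,][\,i<v\le j\,]+[\,g<u\le h\,][\,i\le v<j\,],
$$

where a bracket is 1 if its condition holds and 0 otherwise. This equals 2 inside the rectangle spanned by the interchange, 1 on its sides (corners excluded), and 0 outside.

Rows $g,h$ are not a wide pair, so they agree outside columns $i,j$. Hence the top and bottom sides contain equally many 1s. The same holds for the left and right sides. The total change is therefore odd. $\square$

### 2.3 Ends of Hamilton paths

**Lemma 2.2 (choice of exit).** *Let $x$ be a vertex of a maximally Hamiltonian graph $F$. Then some Hamilton path of $F$ starts at $x$. For every edge $yz$ of $F$, such a path can be chosen to end at $y$ or at $z$.*

*Proof.* One of $y,z$ differs from $x$, and if $F$ is bipartite, one of them has the color opposite to $x$. This gives the second assertion. The first follows unless $F$ has no edge, in which case $F$ is a single vertex. $\square$

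## 3. Interfaces and the quotient

This section establishes two facts for an arbitrary row $L$: adjacent fibers are joined in one of two ways, and the quotient is Hamilton-connected.

### 3.1 Interfaces between fibers

The count in the next proof also appears in [3, Lemma 5.7].

**Lemma 3.1 (interfaces).** *Let $p$ be a pattern, let $i\in p$ and $j\notin p$ satisfy $s_j\ge s_i$, and put $q=p-i+j$. Then $q$ is a pattern. Moreover:*

*(a) if $s_j>s_i$, every vertex of $F_p$ is adjacent to both ends of some edge of $F_q$;*

*(b) if $s_j=s_i$, the fibers $F_p$ and $F_q$ are isomorphic, and $G$ contains a perfect matching between them.*

*Proof.* Let $A\in F_p$. Row $L$ has type $10$ in columns $i,j$, so by (1) at least $1+s_j-s_i\ge1$ rows have type $01$. Each such row gives an interchange with $L$ in these columns. The resulting matrices are distinct, and they are exactly the neighbors of $A$ with pattern $q$. In particular, $q$ is a pattern.

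(a) There are at least two rows $g,h$ of type $01$. The corresponding neighbors of $A$ differ by the interchange in rows $g,h$ and columns $i,j$.

(b) Swapping columns $i$ and $j$ is an automorphism of $G$ that maps $F_p$ onto $F_q$. Let $H$ be the bipartite graph of edges between the two fibers. By (1), the degree in $H$ of a matrix on either side is half the number of rows in which its columns $i,j$ differ. This number is positive and is unchanged along an edge of $H$. Thus each component of $H$ is regular of positive degree, and König's theorem applies. $\square$

### 3.2 Hamilton paths in the quotient

The patterns are known to be the bases of a matroid [3, Lemma 5.3]. We need only their symmetric exchange property, which follows from the usual alternating-cycle argument.

**Lemma 3.2 (exchange).** *If $p,q$ are patterns and $i\in p\setminus q$, then there is $j\in q\setminus p$ such that both $p-i+j$ and $q-j+i$ are patterns.*

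*Proof.* Take $A\in F_p$ and $B\in F_q$. Form a digraph on the rows and columns, with an arc from row $g$ to column $c$ if $A_{gc}>B_{gc}$, and from $c$ to $g$ if $A_{gc}<B_{gc}$. Since the margins agree, every vertex has equal indegree and outdegree.

The arc $L\to i$ therefore lies on a directed cycle with no repeated vertex. This cycle returns to $L$ by an arc $j\to L$ with $j\in q\setminus p$. Complement the entries on the cycle, both in $A$ and in $B$. All margins are preserved, and the new patterns are $p-i+j$ and $q-j+i$. $\square$

The next proposition can also be deduced from the theorem of Naddef and Pulleyblank [12] or from the results on shifted families in [2, 8]. Like [12] and [8], we split on one element. Lemmas 3.1 and 3.2 then provide the connecting edge at once.

**Proposition 3.3.** *The quotient $Q$ is Hamilton-connected.*

*Proof.* A **slice** is the subgraph of $Q$ induced by the patterns that contain certain prescribed columns and avoid certain others. We prove by induction on order that every slice is Hamilton-connected. This suffices, since $Q$ is a slice.

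Let $p\ne q$ lie in a slice, and choose $i\in p\setminus q$. Split the slice into two smaller slices: $X$, whose patterns contain $i$, and $Y$, whose patterns avoid $i$. By induction, $X$ has a Hamilton path from $p$ to some $x$, and $Y$ has one from some $y$ to $q$. Either path may be a single vertex. If $x$ and $y$ are adjacent, join the paths.

Otherwise $|y\setminus x|\ge2$. For each $j\in y\setminus x$, consider the two sets

$$
x-i+j\qquad\text{and}\qquad y-j+i.
$$

Neither $i$ nor $j$ is prescribed in the original slice, since $x$ and $y$ disagree on both. So the first set, if it is a pattern, is a neighbor of $x$ in $Y$. The second, if it is a pattern, is a neighbor of $y$ in $X$.

For every $j$, at least one of the two sets is a pattern by Lemma 3.1: the first if $s_j\ge s_i$, and the second if $s_i\ge s_j$. For some $j$, both are patterns by Lemma 3.2. This gives at least three neighbors in all, so $x$ has two neighbors in $Y$ or $y$ has two neighbors in $X$.

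In the first case, choose a neighbor $y'\ne q$ of $x$ in $Y$. Continue the path in $X$ along the edge $xy'$ and a Hamilton path of $Y$ from $y'$ to $q$. The second case is symmetric. $\square$

## 4. Gluing the fibers

We now prove Theorem 1.1. As in [3, Proposition 5.11], the path is built inward from its prescribed ends.

*Proof of Theorem 1.1.* Use induction on $|V(G)|$, the case of one vertex being trivial. Transposing the matrices does not change the graph up to isomorphism. By Lemma 2.1, we may therefore assume:

$$
\text{if $G$ is not bipartite, some matrix $W$ of the class has a wide pair of columns.}\tag{2}
$$

Let $a\ne b$ be vertices of $G$, and let $L$ be any row in which they differ. There are at least two fibers, so each is maximally Hamiltonian by induction. Proposition 3.3 gives a Hamilton path $p_0,\dots,p_t$ of $Q$, with $t\ge1$, from the pattern of $a$ to the pattern of $b$. Write $F_k=F_{p_k}$.

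By Lemma 3.1, consecutive fibers are joined by an edge, so $G$ is connected. It remains to find a Hamilton path from $a$ to $b$, where $a$ and $b$ are assumed to have opposite colors if $G$ is bipartite.

**Reaching a fiber.** Let $F,F'$ be consecutive fibers, in either order. By Lemma 3.1, either every vertex of $F$ has a neighbor in $F'$, or both ends of some edge of $F$ do. In either case, Lemma 2.2 lets us start at any vertex of $F$, follow a Hamilton path of $F$, and step into $F'$.

Repeating this gives, for each $0\le k\le t$, a path that starts at $a$, covers exactly $F_0,\dots,F_{k-1}$, and then stops at one vertex of $F_k$. Call it an **approach from $a$ to $F_k$**. For $k=0$ it is just the vertex $a$. Approaches from $b$ are constructed in the same way, with the fibers in reverse order.

**Case 1: the patterns do not all have the same weight.** Some two consecutive patterns have different weights. After exchanging $a$ and $b$ and reversing the order if necessary, we have $\sigma(p_k)>\sigma(p_{k+1})$ for some $k$.

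Take an approach from $a$ to $F_k$, ending at $x$. Take an approach from $b$ to $F_{k+1}$, and extend it by a Hamilton path of $F_{k+1}$, ending at some vertex $w$.

By Lemma 3.1(a), $w$ is adjacent to both ends of an edge of $F_k$. By Lemma 2.2, a Hamilton path of $F_k$ runs from $x$ to one of these ends. This path, followed by the edge to $w$, joins the two pieces into a Hamilton path from $a$ to $b$.

**Case 2: all patterns have the same weight.** By Lemma 3.1(b), all fibers are isomorphic, say of order $N$, and consecutive fibers are joined by perfect matchings.

*Suppose $G$ is bipartite.* Take an approach from $a$ to $F_t$, ending at $x$. If $N=1$, then $x=b$ and we are done. Otherwise a fiber has a Hamilton path with ends of opposite colors, so $N$ is even. The approach has $tN$ edges, so $x$ has the color of $a$, which is opposite to that of $b$. Finish with a Hamilton path of $F_t$ from $x$ to $b$.

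*Suppose $G$ is not bipartite.* Let $i,j$ be the wide pair of columns of $W$ given by (2). We claim that this pair remains wide when row $L$ is deleted from $W$.

This is clear if row $L$ has equal entries in the two columns. Otherwise, row $L$ can be interchanged there with a row of the opposite type. That exchanges $i$ and $j$ in the pattern, so equality of weights gives $s_i=s_j$. By (1), the two types then occur equally often in $W$. Together they occur at least three times, so each occurs at least twice, and the claim follows.

By Lemma 2.1, the fiber containing $W$ has a triangle. Hence every fiber has a triangle and is Hamilton-connected, and $N\ge3$.

Take an approach from $a$ to $F_{t-1}$, ending at $x$. The perfect matching between $F_{t-1}$ and $F_t$ has at least three edges, so it contains an edge $yz$ with $y\in F_{t-1}\setminus\{x\}$ and $z\in F_t\setminus\{b\}$. Finish with a Hamilton path of $F_{t-1}$ from $x$ to $y$, the edge $yz$, and a Hamilton path of $F_t$ from $z$ to $b$. $\blacksquare$

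### A worked example

Let $R=S=(2,1,1)$ and let $L$ be the first row. The patterns $\{1,2\},\{2,3\},\{1,3\}$ have weights $3,2,3$, and their fibers are $K_2,K_1,K_2$. Every fiber is bipartite, although $G$ is not. Case 1, with $k=0$, gives the following path, in which bars separate the fibers:

$$
a=\begin{bmatrix}1&1&0\\1&0&0\\0&0&1\end{bmatrix},\
\begin{bmatrix}1&1&0\\0&0&1\\1&0&0\end{bmatrix}
\ \Bigg|\
\begin{bmatrix}0&1&1\\1&0&0\\1&0&0\end{bmatrix}
\ \Bigg|\
\begin{bmatrix}1&0&1\\0&1&0\\1&0&0\end{bmatrix},\
\begin{bmatrix}1&0&1\\1&0&0\\0&1&0\end{bmatrix}=b.
$$

The middle matrix is $w$. It is adjacent to both matrices of the first fiber, so the construction succeeds whichever of them is prescribed as $a$.

## 5. Concluding remarks

For permutation matrices, only the bipartite part of Case 2 occurs. The argument then resembles the familiar coset-by-coset construction of Hamilton paths in transposition graphs; compare Tchuente [14].

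The proof does not cover Baggett's extension [2] to arbitrary degree sequences. Lemma 3.2 uses an alternating cycle that meets $L$ only once, whereas an alternating closed trail in a general graph may have to pass through the chosen vertex twice. The quotient can then fail to be Hamilton-connected [2, 8]. It would be interesting to know whether the distinction between constant and varying weight also shortens the proof in that setting.
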